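\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Handel's fixed point theorem for finite pieces of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Handel's fixed point theorem \cite{Ha} and its improvements by Le Calvez \cite{LeC2}, \cite{LeC4} and Xavier \cite{X1}, \cite{X2} deal with orbits in the open unit disk that converge to boundary points at which the map extends continuously. We replace both convergence and continuity by a condition on finite pieces of orbits running between disjoint topological half planes. Under this condition, every polygon $P$ bounded by the corresponding chords forces a simple loop whose index is either $1$ or exactly the index of $P$. We determine all finite configurations that force a loop of index $1$. For Handel's configuration of $p$ orbits, we also determine the sets of limit points at which continuity is enough: $p$ of the $2p$ points can suffice, and fewer cannot. The proof closes up the orbits on a surface of higher genus, and then uses Nielsen theory and a transverse foliation.
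\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk of $\C$ and $\S$ its boundary. We write $]a,b[$ for the open arc of $\S$ that runs counterclockwise from $a$ to $b$. \emph{All homeomorphisms in this article preserve the orientation.} By a \emph{loop of index $m$} of a homeomorphism $f$ of $\D$, we mean a simple loop $\Gamma\subset\D\setminus\fix(f)$ such that $f(z)-z$ makes $m$ turns when $z$ runs counterclockwise along $\Gamma$. A loop of non zero index surrounds a fixed point.

A \emph{link} is an ordered pair $(\alpha,\omega)$ of distinct points of $\S$, called its \emph{ends}. We identify it with the oriented chord from $\alpha$ to $\omega$. Two links \emph{cross} if their four ends are distinct and alternate on $\S$. A \emph{diagram} is a finite set $\LL$ of links. A \emph{polygon} of $\LL$ is a compact convex polygon $P\subset\D$ with non empty interior, given together with a link of $\LL$ containing each of its sides. A side is \emph{positive} if $P$ is on the left of its link, and \emph{negative} otherwise. If the sign changes at $2k$ vertices, we set $i(P)=1-k$, as in \cite{X2}.

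A \emph{cap at $a\in\S$} is the closed subset of $\D$ cut off by a chord, on a side whose open arc contains $a$. Let $A\subset\S$ be finite. A \emph{system of gates} $(G_a)_{a\in A}$ is the image, by a homeomorphism of $\D$, of a family of caps at the points of $A$ with disjoint closures. By the Schoenflies theorem, this is just a family of disjoint, properly embedded, closed topological half planes, whose cyclic order at infinity is that of $A$. A point $x$ is \emph{deep} in $G_a$ if there is a properly embedded half line $\lambda$ starting at $x$ such that
$$\lambda\cup f(\lambda)\subset\inte(G_a).$$
We say that $f$ \emph{realizes} $\LL$ if there is a system of gates, indexed by the ends of $\LL$, such that for every $(\alpha,\omega)\in\LL$ some finite piece of orbit $x,f(x),\dots,f^n(x)$ satisfies:
\begin{itemize}
\item $x$ is deep in $G_\alpha$ and $f^n(x)$ is deep in $G_\omega$;
\item the piece meets no gate other than $G_\alpha$ and $G_\omega$.
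\end{itemize}
This property depends only on the cyclic order of the ends. Our main result is the following.

\begin{theorem}\label{th:main}
Let $f$ be an orientation preserving homeomorphism of $\D$ that realizes a diagram $\LL$, and let $P$ be a polygon of $\LL$. Then $f$ has a loop of index $1$ or a loop of index $i(P)$.
\end{theorem}

To compare this with earlier work, call \emph{Handel cycle} a family of links $(\alpha_i,\omega_i)_{i\in\Z/p\Z}$, $p\geq3$, whose $2p$ ends are distinct and appear on $\S$ in the order
\begin{equation}\label{eq:order}
\dots,\ \alpha_i,\ \omega_{i-1},\ \alpha_{i+1},\ \omega_i,\ \dots
\end{equation}
either counterclockwise or clockwise. In general position, such a diagram has a polygon of index $1$. The \emph{classical hypothesis} on $f$ and $\LL$ is that, for every $(\alpha,\omega)\in\LL$, some orbit converges to $\alpha$ in the past and to $\omega$ in the future, and that $f$ extends continuously to all the ends.

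Handel \cite{Ha} proved that a homeomorphism of the closed disk satisfying this hypothesis for a Handel cycle has a fixed point in $\D$. He deduced this from an intrinsic statement about full orbits in the plane (see \cite{LeR1}, and \cite{S1}, \cite{S2} for a recent foliated approach to his theory). Le Calvez obtained a loop of index $1$ under the classical hypothesis in \cite{LeC2}, and gave a Morse theoretical proof in \cite{LeC4}. Xavier \cite{X2} showed that every polygon of non zero index forces a fixed point. In \cite{X1} she allowed ends to coincide and described the configurations that force a fixed point. She also obtained a loop of index $1$ when equalities $\omega_{i-1}=\alpha_{i+1}$ are permitted in \eqref{eq:order}, provided that consecutive links cross and no two links are opposite. These results all concern full orbits. When $i(P)<0$ they give a fixed point but no index, so in that case Theorem \ref{th:main} is new even under the classical hypothesis.

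The classical hypothesis implies ours. Indeed, if $f$ extends continuously to $a\in\S$ and fixes it, then every point close enough to $a$ is deep in a given cap at $a$: take for $\lambda$ the straight segment to $a$. So small caps form a suitable system of gates. The same remark shows that the orbits need not converge, or even leave the compact sets of $\D$.

\begin{corollary}\label{cor:accumulation}
Suppose that $f$ extends continuously to the ends of $\LL$ and fixes them. Suppose that, for every $(\alpha,\omega)\in\LL$, some orbit accumulates on $\alpha$ in the past, on $\omega$ in the future, and on no other end of $\LL$. Then $f$ realizes $\LL$. In particular, if $\LL$ is a Handel cycle, $f$ has a loop of index $1$.
\end{corollary}

Continuity cannot simply be deleted from the classical hypothesis, as is observed in \cite{LeC2}. The next statement says exactly how much of it is needed.

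\begin{theorem}\label{th:continuity}
Let $(\alpha_i,\omega_i)_{i\in\Z/p\Z}$ be a Handel cycle and $E$ a set of its ends. Consider the homeomorphisms of $\D$ that extend continuously to $\D\cup E$ and have, for every $i$, an orbit converging to $\alpha_i$ in the past and to $\omega_i$ in the future. They all have a loop of index $1$ if and only if:
\begin{itemize}
\item $E$ meets every pair $\{\alpha_{i+1},\omega_i\}$;
\item when $p=3$, $E$ also meets every pair $\{\omega_{i-1},\alpha_{i+1}\}$;
\item when $p=4$, $E$ also meets both $\{\alpha_0,\omega_0,\alpha_2,\omega_2\}$ and $\{\alpha_1,\omega_1,\alpha_3,\omega_3\}$.
\end{itemize}
In particular, continuity at the $p$ points $\omega_i$ is always enough, and continuity at fewer than $p$ ends never is.
\end{theorem}

Finally, we treat arbitrary diagrams. A diagram is \emph{simple} if no two of its links share an end. A \emph{splitting} of $\LL$ is a simple diagram obtained as follows: choose disjoint closed arcs $J_a$, in the same cyclic order as the ends $a$ of $\LL$, and replace each link $(\alpha,\omega)$ by a link from $J_\alpha$ to $J_\omega$. A splitting is a \emph{resolution} if no three of its chords are concurrent and two links cross only when they cross in $\LL$. As far as the cyclic order is concerned, a resolution amounts to deciding on which side of each other any two opposite links pass.

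\begin{theorem}\label{th:classification}
Let $\LL$ be a diagram.
\begin{enumerate}
\item Every homeomorphism that realizes $\LL$ has a loop of index $1$ if and only if every resolution of $\LL$ has a polygon of index $1$.
\item Every homeomorphism that realizes $\LL$ has a fixed point if and only if every resolution of $\LL$ has a polygon of non zero index. In that case there is always a loop of non zero index.
\end{enumerate}
When one of these conditions fails, there is a counterexample that extends by the identity on $\S$ and satisfies the classical hypothesis.
\end{theorem}

Assertion (2) is the finite form of Xavier's classification, with an index added. Assertion (1) gives new configurations even for homeomorphisms of the closed disk. For instance, two opposite links crossed by three disjoint links of alternating directions force a loop of index $1$.

Handel's theorem is usually applied to periodic orbits on a hyperbolic surface, by lifting them to $\D$ (see \cite{Fr2}). We go the other way. We close our pieces of orbits into periodic orbits on a closed surface. This creates new fixed points, and we neutralize them by adding handles. A theorem of Jiang and Guo then makes the fixed point set finite, and Le Calvez's equivariant foliation theorem reduces the problem to the Poincar\'e--Hopf formula. The last step follows an idea discussed in \cite[Section 8]{LeC4} and in the introduction of \cite{X1}. Nielsen theory relative to a periodic orbit is also a classical tool (see for instance \cite{K}). No earlier form of Handel's theorem is used.

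Section \ref{s:tools} gathers the results that we quote, and Section \ref{s:diagrams} contains the combinatorics. The case of periodic orbits is treated in Section \ref{s:periodic}, and the surface is built in Section \ref{s:surface}. Theorems \ref{th:main} and \ref{th:classification} are proved in Section \ref{s:proof}, and Theorem \ref{th:continuity} in Section \ref{s:continuity}. Section \ref{s:comments} discusses the limits of the results.

\section{Indices, Nielsen classes and transverse foliations}\label{s:tools}

A \emph{block} of a surface homeomorphism is a compact set of fixed points that is open in the fixed point set. It has a fixed point index. We write $\gamma\wedge\delta$ for the algebraic intersection number of two paths, counted positively when $\delta$ crosses $\gamma$ from right to left.

\subsection{Homeomorphisms of the disk}\label{ss:disk}
By Brouwer's lemma, a homeomorphism $f$ of $\D$ with a non fixed periodic point has a loop of index $1$ (see \cite{Br}, \cite{Fr1}). By a theorem of Brown and Kister \cite{BK}, every component $W$ of $\D\setminus\fix(f)$ is invariant. So the map $f_W$, equal to $f$ on $W$ and to the identity elsewhere, is a homeomorphism. A loop of index $m$ of $f_W$ is a loop of index $m$ of $f$.

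\begin{lemma}\label{l:block}
If $\D\setminus\fix(f)$ is non empty and connected, and $f$ has a block of index $m$, then $f$ has a loop of index $m$.
\end{lemma}

\begin{proof}
Choose a non empty compact polygonal surface $N\subset\D$ such that $N\cap\fix(f)$ is the given block and $\partial N\cap\fix(f)=\emptyset$. If $\partial N$ is not connected, some arc of $\D\setminus\fix(f)$ joins two different components of $\partial N$ and meets $\partial N$ only at its ends. Adding to $N$, or removing from $N$, a thin band along this arc lowers the number of boundary components. After finitely many steps $N$ is a disk, and $\partial N$ is the required loop.
\end{proof}

\subsection{Nielsen classes}\label{ss:nielsen}
Let $\Sigma$ be a closed oriented surface of genus at least $2$. We identify its universal cover with the hyperbolic disk $\D$. Let $g$ be a homeomorphism of $\Sigma$ isotopic to the identity. It has a unique lift $\wt g$ that commutes with the covering transformations, and $\wt g$ extends by the identity on $\S$. In particular, the trajectory of a point under an isotopy from the identity to $g$ is well defined up to homotopy. A fixed point of $g$ is \emph{contractible} if its lifts are fixed by $\wt g$. The contractible fixed points form a block of index $\chi(\Sigma)$, by the homotopy invariance of the index of a Nielsen class \cite{J}.

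Let $O$ be a finite union of periodic orbits of periods at least $2$. Two fixed points are \emph{equivalent} if they are joined by a path $\delta\subset\Sigma\setminus O$ that is homotopic to $g(\delta)$ in $\Sigma\setminus O$, with fixed ends. The equivalence classes, simply called \emph{classes}, are blocks and are finite in number. A class is \emph{contractible} if one of its points is, and then all of them are.

\begin{proposition}\label{p:nielsen}
\begin{enumerate}
\item Every class has index at most $1$. A class that contains a one-holed torus has negative index.
\item There is an isotopy $(g_t)_{t\in[0,1]}$ starting at $g$, constant on $O$, such that the fixed points of $g_1$ correspond bijectively, with the same indices, to the classes of $g$ of non zero index. If $z_1$ corresponds to the class of $z_0$, there is a path $(z_t)_{t\in[0,1]}$ in $\Sigma\setminus O$ that is homotopic in $\Sigma\setminus O$, with fixed ends, to $(g_t(z_t))_{t\in[0,1]}$.
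\end{enumerate}
\end{proposition}

\begin{proof}
After an isotopy supported near $O$, which changes neither the fixed points nor the classes, $g$ permutes small open disks around the points of $O$. Their complement $\Sigma^*$ is a compact surface with $\chi(\Sigma^*)<0$, and none of its boundary components is invariant.

By \cite[Theorem 1.1]{JWZ}, the index of the class of $z$ is at most $1-\rho$, where $\rho$ is the rank of the subgroup of $\pi_1(\Sigma^*,z)$ fixed by $g$. This gives (1), since $\rho\geq2$ when $z$ lies in a one-holed torus of fixed points.

By the main theorem of \cite{JG}, $g|_{\Sigma^*}$ is isotopic to a diffeomorphism whose number of fixed points is the relative Nielsen number $N(g;\Sigma^*,\partial\Sigma^*)$. As $g$ has no fixed point on $\partial\Sigma^*$, this is the number of classes of non zero index. Extend the isotopy to the disks by coning. The rest of (2) is the homotopy invariance of classes and of their indices \cite{J}.
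\end{proof}

\subsection{Transverse foliations}
A path is \emph{positively transverse} to an oriented foliation if it locally crosses the leaves from right to left. In the next statement, (1) is the equivariant foliation theorem of \cite{LeC1}, applied to a maximal set of points fixed by an isotopy from the identity to $g$. Assertion (2) comes from \cite{LeC3} (see also \cite{LeR2}, \cite{LeCS}).

\begin{proposition}\label{p:foliation}
Suppose that $\fix(g)$ is finite. There exist a set $X\subset\fix(g)$, an isotopy from the identity to $g$ that fixes every point of $X$, and an oriented topological foliation $\F$ of $\Sigma\setminus X$ such that:
\begin{enumerate}
\item the trajectory of every point of $\Sigma\setminus X$ is homotopic in $\Sigma\setminus X$, with fixed ends, to a path positively transverse to $\F$;
\item if the Poincar\'e--Hopf index $i(\F,z)$ of $z\in X$ is not $1$, it equals the fixed point index $i(g,z)$.
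\end{enumerate}
\end{proposition}

\subsection{Position of a fixed point relative to an orbit}
Let $F$ be a homeomorphism of $\overline\D$ equal to the identity on $\S$. Let $o=(q_k)_{k\in\Z}$ be an orbit in $\D$ that converges to $\alpha\in\S$ in the past and to $\omega\in\S\setminus\{\alpha\}$ in the future. We define an integer valued function $\nu_o$ on $\fix(F)\setminus\{\alpha,\omega\}$. It equals $0$ on $]\alpha,\omega[$ and $1$ on $]\omega,\alpha[$.

Let $z\in\D$ be fixed. Lift $F$ to the universal cover of $\overline\D\setminus\{z\}$ so that the boundary line is pointwise fixed. Choose paths $\gamma_k\subset\D\setminus\{z\}$ from $q_k$ to $q_{k+1}$ whose lifts join a point to its image. For $|k|$ large the straight segment has this property, so we may require that the $\gamma_k$ concatenate into a path from $\alpha$ to $\omega$. Close this path by the arc $]\omega,\alpha[$. Then $\nu_o(z)$ is the winding number of the resulting loop around $z$. If an isotopy from the identity to $F$ fixes $z$ and every point of $\S$, the trajectories of the $q_k$ can serve as the $\gamma_k$.

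\begin{lemma}\label{l:winding}
Let $\delta\subset\overline\D\setminus\overline o$ be a path from a fixed point $z'$ to a fixed point $z\in\D$. Let $m_k$ be the winding number of the loop $F(\delta)\delta^{-1}$ around $q_k$. Then
$$\nu_o(z)-\nu_o(z')=\sum_{k\in\Z}m_k.$$
\end{lemma}

\begin{proof}
By additivity, we can suppose that $z'\in\S$. Put $d_k=\gamma_k\wedge\delta$, so that $\nu_o(z)-\nu_o(z')=\sum d_k$. The paths $F(\gamma_{k-1})$ and $\gamma_k$ are homotopic in $\D\setminus\{z\}$. Hence $\gamma_k\wedge F(\delta)=d_{k-1}$ and
$$m_{k+1}-m_k=F(\delta)\wedge\gamma_k-\delta\wedge\gamma_k=d_k-d_{k-1}.$$
Both sequences vanish for $|k|$ large, so $m_{k+1}=d_k$ for every $k$.
\end{proof}

\section{Diagrams}\label{s:diagrams}

The \emph{right arc} of a link $(\alpha,\omega)$ is $]\alpha,\omega[$, and its \emph{left arc} is $]\omega,\alpha[$. A family of arcs is \emph{fine} if no two of them cover $\S$. Note that two arcs that belong to crossing links never cover $\S$.

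A \emph{drawing} of a simple diagram replaces each link $(\alpha,\omega)$ by a simple path from $\alpha$ to $\omega$ with interior in $\D$, in such a way that the paths have finitely many intersections, all of them transverse double points. The drawing is \emph{acyclic} if its union contains no loop that follows the orientations.

\subsection{Handel cycles}

\begin{lemma}\label{l:handel}
For a simple diagram $\LL$, the following are equivalent:
\begin{enumerate}
\item $\LL$ contains a Handel cycle;
\item $\S$ is covered by a fine family of right arcs, or by a fine family of left arcs.
\end{enumerate}
They imply that $\LL$ has no acyclic drawing. If no three chords are concurrent, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{2}
\item the drawing by straight chords is not acyclic;
\item $\LL$ has a polygon of index $1$.
\end{enumerate}
\end{lemma}

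\begin{proof}
In a minimal cover of $\S$ by arcs, no arc contains another and no point lies in three arcs. So \eqref{eq:order} says precisely that $p\geq3$ right arcs, or left arcs, form a minimal cover. This proves that (1) and (2) are equivalent.

The next argument is taken from \cite{LeC2}. Given a drawing of a Handel cycle, count the paths that have a given point on their right. This function takes only two values near $\S$, and three values near a double point. So its maximum or its minimum is reached on a complementary region whose closure misses $\S$. This region lies on the same side of all the edges of its frontier, which therefore contains an oriented loop. In particular, (1) implies (3).

Assume (3), and choose an oriented simple loop that encloses the least area. No chord enters its interior, since it would cut off a smaller oriented loop. So the loop bounds a polygon of index $1$. Finally, the arcs cut off by the sides of any polygon, away from the polygon, form a fine cover of $\S$. So (4) implies (2).
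\end{proof}

\subsection{Chains}
Identify $\S$ with $\R/\Z$. A \emph{chain} of a simple diagram consists of $r\geq3$ distinct links, indexed by $\Z/r\Z$, and of one arc $I_j$ of each of them. We require that these arcs lift to intervals $]a_j,b_j[$, $j\in\Z$, such that
$$a_j<a_{j+1}<b_j<b_{j+1},\qquad a_{j+r}=a_j+1.$$
An index $j$ is \emph{positive} if $I_j$ is a right arc, and \emph{negative} otherwise. The chain is \emph{fine} if its family of arcs is. The sides of a polygon, with the arcs lying away from it, form a fine chain with the same signs.

Given a drawing $(\Gamma_j)$ of a chain, each $\Gamma_j$ cuts $\overline\D$ into two closed disks. The \emph{outer side} is the one that contains $I_j$, and the other is the \emph{inner side}. The \emph{core} is the intersection of the inner sides. It is a compact surface in $\D$, possibly empty or disconnected. A \emph{mixed corner} is a point of the core that lies on both a positive and a negative path.

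\begin{lemma}\label{l:euler}
Consider a fine chain with $2k$ changes of sign, and an acyclic drawing of it. If its core $C$ has $c$ mixed corners, then $\chi(C)-c/2=1-k$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:handel}, the chain contains no Handel cycle, and so $k\geq1$. Call \emph{run} a maximal sequence of consecutive indices of the same sign. Let $j\in\Z$ be the last index of a run, and $l$ the first index of the next run of the same sign. We claim that $b_j<a_l$. Otherwise $j+1<l<j+r$ and, since the chain is fine,
$$a_j<a_{j+1}<a_l<b_j<b_{j+1}<b_l<a_j+1.$$
The sign of $j+1$ is opposite to that of $j$ and $l$, so these three links form a Handel cycle. This proves the claim.

Let $U^+$ and $U^-$ be the unions of the positive and of the negative arcs. By the claim, each has $k$ components, one for each run. Moreover, the $k$ components of $\S\setminus U^-$ lie in different components of $U^+$.

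Consider a set built by unions and intersections from right sides of the paths only, or from left sides only. It is a compact surface, and its frontier in $\D$ is coherently oriented. As the drawing is acyclic, each of its boundary circles meets $\S$. So each of its components is a disk that meets $\S$.

In particular, two outer sides of the same sign are disjoint if their arcs are. Hence the unions $Y^+$ and $Y^-$ of the positive and of the negative outer sides each consist of $k$ disks. Let $Y$ be the closure of $\overline\D\setminus Y^-$. It meets $Y^-$ along $k$ arcs, so $\chi(Y)=1$. The set $Y^+\cap Y$ is built from right sides and meets $\S$ in $\S\setminus U^-$, so it consists of $k$ disks. Finally, $Y$ is the union of $C$ and $Y^+\cap Y$, and these two sets meet along $c/2$ arcs. Therefore $1=\chi(C)+k-c/2$.
\end{proof}

\subsection{Resolutions}\label{ss:resolutions}
Two links with an end in the same arc $J_a$ do not cross exactly when their other ends come, along $\S\setminus J_a$, in the opposite order. So a resolution of $\LL$ is determined, up to cyclic order, by a choice of side for each pair of opposite links, and every such choice occurs.

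\begin{lemma}\label{l:uncross}
Let $\LL'$ be a splitting of $\LL$ without a Handel cycle. There is a resolution $\LL''$ of $\LL$ without a Handel cycle, such that any two links that do not cross in $\LL'$ have their ends in the same cyclic order in $\LL'$ and in $\LL''$.
\end{lemma}

\begin{proof}
Suppose that two consecutive ends in some $J_a$ belong to crossing links, and exchange them. This removes one crossing and changes no other pair of links.

Suppose that the new diagram contains a Handel cycle. This cycle contains both links, and they no longer cross. So the exchanged ends are of the form $\omega_{i-1}$, $\alpha_{i+1}$ in \eqref{eq:order}. Undoing the exchange enlarges two arcs of the corresponding minimal cover. The cover remains fine, because the only pair that changes becomes a crossing pair. By Lemma \ref{l:handel}, the old diagram contained a Handel cycle, which is a contradiction.

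After finitely many exchanges, no two consecutive ends in the same $J_a$ belong to crossing links. By the remark above, no two links with an end in $J_a$ then cross. A small perturbation removes the triple points.
\end{proof}

\section{The case of periodic orbits}\label{s:periodic}

Let $\Sigma$, $g$ and $O$ be as in Section \ref{ss:nielsen}. Let $o_1,\dots,o_n$ be orbits of $\wt g$ that lie over $O$ and converge, in the past and in the future, to $2n$ distinct points of $\S$. They define a simple diagram $\LL'$. We write $\nu_j=\nu_{o_j}$. Given a chain of $\LL'$, say that a fixed point $z\in\D$ of $\wt g$ is \emph{central} if $\nu_j(z)=1$ for every positive link of the chain and $\nu_j(z)=0$ for every negative one.

\begin{proposition}\label{p:periodic}
Suppose that no contractible class has positive index. Then:
\begin{enumerate}
\item $\LL'$ contains no Handel cycle;
\item if a fine chain has $2k$ changes of sign and its central points project injectively into $\Sigma$, then their projection is a union of contractible classes of total index $1-k$.
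\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta$ be a path showing that two contractible fixed points are equivalent. By Lemma \ref{l:winding}, every $\nu_j$ takes the same value at the two ends of any lift of $\delta$. So the projection of the central points is a union of contractible classes.

Consider the isotopy $(g_t)$ and a path $(z_t)$ given by Proposition \ref{p:nielsen}. The $o_j$ are orbits of every $\wt g_t$. If $(\wt z_t)$ is a lift of the path, then $\wt z_0$ is fixed by $\wt g$ if and only if $\wt z_1$ is fixed by $\wt g_1$. Suppose that they are fixed. Join a point of $\S$ to $\wt z_0$ by a path $\delta_0$ avoiding $\overline{o_j}$, and let $\delta_1$ be $\delta_0$ followed by $(\wt z_t)$. The loops $\wt g(\delta_0)\delta_0^{-1}$ and $\wt g_1(\delta_1)\delta_1^{-1}$ are homotopic in $\overline\D\setminus\overline{o_j}$. By Lemma \ref{l:winding}, the value of $\nu_j$ at $\wt z_0$ for $\wt g$ equals its value at $\wt z_1$ for $\wt g_1$. So it is enough to prove the proposition for $g_1$. In other words, we can suppose that $\fix(g)$ is finite and that every contractible fixed point has negative index.

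Take $X$ and $\F$ from Proposition \ref{p:foliation}. The points of $X$ are contractible. For $z\in X$ we have $i(g,z)\leq i(\F,z)$, since either these numbers are equal or $i(\F,z)=1$. We compare the Lefschetz and Poincar\'e--Hopf formulas, as is done in \cite{LeCS}:
$$\chi(\Sigma)=\sum_{z\ \mathrm{contractible}}i(g,z)\leq\sum_{z\in X}i(g,z)\leq\sum_{z\in X}i(\F,z)=\chi(\Sigma).$$
Both inequalities are equalities. So the singularities of the lifted foliation $\wt\F$ are exactly the fixed points of $\wt g$ in $\D$, and they have the same, negative, indices. It follows that no loop of $\D$ is positively transverse to $\wt\F$. Indeed, such a loop would contain a simple one, which would surround singularities of total index $1$.

For each point of $O$, choose a positively transverse path homotopic to its trajectory in $\Sigma\setminus X$. Lifting these paths along $o_j$, we get a positively transverse path $\Gamma_j$ that joins the two limits of $o_j$. The intersections between different $\Gamma_j$ lie in a compact subset of $\D$. A small perturbation in finitely many flow boxes makes them transverse double points, and keeps the paths positively transverse. As there is no positively transverse loop, the $\Gamma_j$ are simple and form an acyclic drawing of $\LL'$. Lemma \ref{l:handel} gives (1).

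Every fixed point $z$ of $\wt g$ is fixed by the lifted isotopy. So $\nu_j(z)$ equals $1$ if $z$ is on the left of $\Gamma_j$, and $0$ if it is on the right. The central points are therefore the singularities that lie in the core $C$ of the chain. The foliation is topologically transverse to $\partial C$, except at the $c$ mixed corners, where the leaf touches $C$ from outside. By the Poincar\'e--Hopf formula, the total index in $C$ is $\chi(C)-c/2$. This equals $1-k$ by Lemma \ref{l:euler}.
\end{proof}

\section{An adapted surface}\label{s:surface}

This section is devoted to the following statement.

\begin{proposition}\label{p:key}
Let $\LL$ be a diagram in which some two links cross. Suppose that $f$ realizes $\LL$, that $f$ has no loop of index $1$, and that $\D\setminus\fix(f)$ is connected. Then $\LL$ has a splitting $\LL'$ such that:
\begin{enumerate}
\item $\LL'$ contains no Handel cycle;
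\item if a fine chain of $\LL'$ has $2k$ changes of sign and its consecutive links already cross in $\LL$, then $f$ has a loop of index $1-k$.
\end{enumerate}
\end{proposition}

Write $(\alpha_j,\omega_j)$, $1\leq j\leq n$, for the links and $A$ for the set of ends. Let $O_j$ be the piece of orbit of the $j$-th link, going from $x_j$ to $y_j=f^{n_j}(x_j)$. As $f(x_j)\in G_{\alpha_j}$, we have $n_j\geq2$. By Brouwer's lemma, $x_j$ is not periodic.

The points that are deep in $G_a$ form an open set: it is the union of the components of $U_a=\inte(G_a)\cap f^{-1}(\inte(G_a))$ that contain a half line properly embedded in $\D$. So we can move the $x_j$ slightly to make the $O_j$ pairwise disjoint.

We then choose pairwise disjoint half lines $\lambda_j^-\subset U_{\alpha_j}$ and $\lambda_j^+\subset U_{\omega_j}$, starting at $x_j$ and $y_j$, that meet $\bigcup_l O_l$ only at their origins. To get them, take parallel copies of a far half line in each relevant component, and move their origins by a compactly supported homeomorphism of that component.

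By the Schoenflies theorem, we can identify $\D$ with $\C$ so that, outside a round disk $\Delta$, the gates are angular sectors and the $\lambda_j^\pm$ are radial. We take $\Delta$ large enough to contain the $O_j$ in its interior. All round disks below are closed and centered at $0$.

\subsection{Closing the orbits}
Choose round disks $\Delta_0$ and $\Delta_1$ with
$$\Delta\cup f(\Delta)\subset\inte(\Delta_0),\qquad\Delta_0\cup f(\Delta_0)\subset\inte(\Delta_1).$$
There is a homeomorphism $f'$ of $\Delta_1$, equal to $f$ on $\Delta_0$ and to the identity on $\partial\Delta_1$, such that $f'(\lambda\cap\Delta_1)\subset\inte(G_a)$ for each of our half lines $\lambda\subset G_a$. To construct it, take a circle slightly smaller than $\partial\Delta_1$ and follow each $f(\lambda\setminus\inte(\Delta_0))$ up to its first point on this circle. These arcs are disjoint, stay in their gates, and arrive in the cyclic order of the half lines. So they can be prolonged disjointly, inside their gates, to the points $\lambda\cap\partial\Delta_1$. This defines $f'$ on the half lines, and the Schoenflies theorem extends it to the rectangles between them.

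For $a\in A$, consider the tree formed by the arcs $\lambda\cap\Delta_1$ lying in $G_a$ and by the smallest arc of $G_a\cap\partial\Delta_1$ that contains their ends. Let $\Pi_a$ be a regular neighborhood of this tree in $\Delta_1$, so thin that
$$\Pi_a\cup f'(\Pi_a)\subset\inte(G_a).$$
Its frontier in $\Delta_1$ is an arc $w_a$, which we call a \emph{wall} and choose disjoint from the $O_j$. The closure $Q$ of $\Delta_1\setminus\bigcup_a\Pi_a$ is a disk.

For each $j$, attach to $\Delta_1$ a narrow band that joins $\lambda_j^+\cap\partial\Delta_1$ to $\lambda_j^-\cap\partial\Delta_1$, with feet disjoint from $Q$. We do this so that the resulting surface $M$ is oriented. Glue along the whole of $\partial M$ a \emph{connected} compact surface $R$ of positive genus. We get a closed oriented surface $\Sigma_0$ of genus at least $2$. Let $\Omega=\Sigma_0\setminus(R\cup Q)$, and extend $f'$ to $\Sigma_0$ by the identity.

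An arc joins $y_j$ to $x_j$ by following $\lambda_j^+$, then the $j$-th band, then $\lambda_j^-$. Let $\Theta_j\subset\Omega$ be a thin regular neighborhood of this arc. We choose these closed disks pairwise disjoint, with $\Theta_j\cap\bigcup_lO_l=\{x_j,y_j\}$. Let $h$ be a homeomorphism supported in $\bigcup_j\Theta_j$ that sends each $y_j$ to $x_j$, and set
$$g_0=h\circ f'.$$
This map is isotopic to the identity and equals the identity on $R$. Each $O_j'=O_j\setminus\{y_j\}$ is a periodic orbit of $g_0$, of period $n_j$. Up to homotopy, its trajectory is a loop of $M$ that passes once through the $j$-th band and through no other. We put $O=\bigcup_jO'_j$.

The maps $g_0$ and $f$ coincide near every fixed point of $g_0$ that lies in $\inte(\Delta_0)\setminus\bigcup_j\Theta_j$. Let $Z$ be the compact set of all the other fixed points of $g_0$.

\begin{lemma}\label{l:disks}
If the bands and the $\Theta_j$ are thin enough, then:
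\begin{enumerate}
\item for every $a\in A$, some open disk $V_a\subset\Sigma_0$ contains $w_a\cup g_0(w_a)$ and misses $O'_j$ whenever $a\notin\{\alpha_j,\omega_j\}$;
\item every $z\in Z$ has a connected open neighborhood $B$ such that $\overline B\cup g_0(\overline B)$ lies in an open disk $B'\subset\Sigma_0\setminus O$, and such that $B'\subset\Omega$ or $B\cap R\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The union of $G_a\cap\Delta_1$ and of the $\Theta_j$ with $a\in\{\alpha_j,\omega_j\}$ is a closed disk. It contains $w_a$ and $f'(w_a)$, and it is invariant by $h$. It misses the other periodic orbits, because their pieces avoid $G_a$. Take a small neighborhood of it.

(2) If $z\in\Omega\cup R$, take small disks around $z$. Otherwise $z\in Q\setminus\inte(\Delta_0)$. This compact set is at positive angular distance from our half lines. So the radial segment $\delta'$ from $z$ to $\partial\Delta_1$ avoids the $\Theta_j$ and ends in $R$. The arc $\delta=g_0^{-1}(\delta')=f'^{-1}(\delta')$ has the same ends. It misses $\Delta$, because $f(\Delta)\subset\inte(\Delta_0)$.

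The segment $\delta'$ meets at most one gate. If $\lambda$ is one of our half lines in another gate, then $\delta'$ misses both $\lambda$ and $f'(\lambda\cap\Delta_1)$. Hence $\delta\cup\delta'\subset\Delta_1\setminus(\Delta\cup\lambda)$, and so $\delta\cup\delta'$ lies in an open disk $B'$ disjoint from $O$. Take for $B$ a thin neighborhood of $\delta$.
\end{proof}

\subsection{Adding handles}
We have no control on the indices of the classes that meet $Z$. The next construction deals with this. Cover $Z$ by finitely many sets $B_m$ given by Lemma \ref{l:disks}, with disks $B'_m$. Say that $B_m$ is \emph{inner} if $B'_m\subset\Omega$.

We will construct a closed surface $\Sigma$ and a map $\pi:\Sigma\to\Sigma_0$. This map collapses finitely many disjoint one-holed tori, the \emph{handles}, to distinct points of the inner $B_m$, and is a homeomorphism elsewhere. We use the same name for a subset of $\Sigma_0$ and for its preimage. The preimage of an open disk is a disk with handles whose complement has positive genus, so its fundamental group injects into that of $\Sigma$.

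\begin{lemma}\label{l:handles}
There exist such a surface $\Sigma$ and a homeomorphism $g$ of $\Sigma$ such that:
\begin{enumerate}
\item $g$ is isotopic to the identity, is the identity on the handles, and coincides with $g_0$ outside a compact subset of the union of the inner $B_m$;
\item $g(\overline B_m)\subset B'_m$ for every $m$;
\item $\pi$ sends the trajectories of the points of $O$ to paths homotopic to their trajectories for $g_0$;
\item every inner $B_m$ that contains a contractible fixed point of $g$ contains a handle.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(\Sigma_0,g_0)$ satisfies (1), (2) and (3). Suppose that $(\Sigma,g)$ satisfies them, and that an inner $B_m$ contains a contractible fixed point $z$ but no handle. As $z$ is contractible, $g$ is isotopic to the identity relative to $z$.

Modify $g$ in a small disk around $z$, keeping $z$ fixed, so that it becomes the identity on a smaller closed disk $b$ around $z$. Relative to $b$, the new map is isotopic to a power of the Dehn twist along $\partial b$ \cite[Proposition 3.19]{FM}. Composing with the inverse power, supported near $\partial b$, we make it isotopic to the identity relative to $b$. Now replace $b$ by a handle and extend the map by the identity. The result is isotopic to the identity. Collapsing the new handle gives back the previous surface, through an identification equal to the identity away from $z$.

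All this takes place in an arbitrarily small neighborhood of $z$, so (1) and (3) persist. So does (2): for every $l$, either $z\in B'_l$ or $z\notin\overline B_l\cup g(\overline B_l)$. Each step puts a handle into a set $B_m$ that had none. The process therefore stops, and then (4) holds.
\end{proof}

From now on, classes are those of $g$ relative to $O$. Observe that every point of $R$ or of a handle is a contractible fixed point. Indeed, on a component of the preimage of such a surface in $\D$, the map $\wt g$ coincides with a covering transformation. This transformation commutes with the stabilizer of the component, which is not cyclic, so it is trivial.

\begin{lemma}\label{l:classes}
Every contractible class either contains $R$ or a handle, or is a block of $f$ with the same index. No contractible class has positive index.
\end{lemma}

\begin{proof}
Suppose that the class contains a point $z$ of some $B_m$. By Lemma \ref{l:disks} (2) and Lemma \ref{l:handles} (4), a path $\delta\subset B_m$ joins $z$ to $R$ or to a handle. Both ends of $\delta$ are contractible, so $\delta$ and $g(\delta)$ are homotopic in $\Sigma$. They lie in $B'_m$, whose fundamental group injects into that of $\Sigma$. So they are homotopic in $B'_m\subset\Sigma\setminus O$. The class therefore contains $R$ or a handle, and its index is negative by Proposition \ref{p:nielsen}.

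If the class meets no $B_m$, then $g=g_0=f$ near it, and it is a block of $f$. Its index is at most $1$ by Proposition \ref{p:nielsen}, and differs from $1$ by Lemma \ref{l:block}.
\end{proof}

\subsection{Lifting the orbits}
We now forget the original disk, and $\D$ denotes the universal cover of $\Sigma$. Let $\wt M\subset\D$ be a component of the preimage of $M$. It is simply connected and invariant by $\wt g$. Its boundary consists of lines of fixed points. Each of these lines lifts an essential closed curve, so it joins two distinct points of $\S$.

The lifts of the walls cut $\wt M$ into lifts of $Q$ and lifts of the components of $M\setminus Q$. These two kinds of pieces alternate, and their adjacency graph is a tree $\mathcal T$.

\begin{lemma}\label{l:wall}
Let $o\subset\wt M$ be an orbit of $\wt g$ over $O'_j$, and let $a\notin\{\alpha_j,\omega_j\}$. Let $H$ be one of the two closed parts into which a lift $\wt w$ of $w_a$ cuts $\wt M$. Then either $o\subset H$ or $o\cap H=\emptyset$. In the second case, $\nu_o$ is constant on $\fix(\wt g)\cap H$.
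\end{lemma}

\begin{proof}
Let $\wt V$ be the component of the preimage of $V_a$ that contains $\wt w$. It is simply connected and misses $o$. It also contains $\wt g(\wt w)$, which has the same ends as $\wt w$.

The sets $H$ and $\wt g(H)$ have the same trace on $\partial\wt M$. So a point that lies in only one of them is either on the loop $\wt g(\wt w)\wt w^{-1}$, or surrounded by it with non zero winding number. Such a point lies in $\wt V$. Hence, for $q\in o$,
$$q\in H\iff\wt g(q)\in\wt g(H)\iff\wt g(q)\in H.$$
This proves the first assertion.

Suppose that $o\cap H=\emptyset$, and let $\delta\subset H$ join two fixed points. The compact sets
$$\wt w\cup(\wt g(\delta)\setminus H)\subset\wt V\qquad\text{and}\qquad\wt w\cup\delta\cup(\wt g(\delta)\cap H)\subset H$$
meet exactly in the connected set $\wt w$. As $\wt V$ and $H$ are simply connected and miss $o$, neither set separates a point of $o$ from $\S$. By Janiszewski's theorem, their union does not either. So $\wt g(\delta)\delta^{-1}$ winds around no point of $o$, and Lemma \ref{l:winding} applies.
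\end{proof}

Fix a lift $\wt Q\subset\wt M$ of $Q$. For $a\in A$, let $H_a$ be the closed part of $\wt M$ that lies behind the lift of $w_a$ contained in $\partial\wt Q$.

\begin{lemma}\label{l:lift}
For every $j$, there is an orbit $o_j$ of $\wt g$ over $O'_j$ that lies in $H_{\alpha_j}$ at all large negative times and in $H_{\omega_j}$ at all large positive times. These orbits converge to $2n$ distinct points of $\S$.
\end{lemma}

\begin{proof}
Take an orbit $o\subset\wt M$ over $O'_j$. On $o$, the map $\wt g^{\,n_j}$ coincides with a covering transformation $T$ that preserves $\wt M$. Each wall can be completed to a closed curve by an arc in $R$. So, by Lemma \ref{l:handles} (3), a loop of $M$ representing $T$ leaves $Q$ algebraically once through $w_{\omega_j}$. Hence $T$ fixes no vertex of $\mathcal T$. As it preserves the two kinds of vertices, it translates along an axis.

The orbit $o$ has points on both sides of every edge of this axis. By Lemma \ref{l:wall}, these edges are lifts of $w_{\alpha_j}$ or of $w_{\omega_j}$. A lift of $Q$ is bounded by exactly one lift of each wall. So the axis passes through it from $w_{\alpha_j}$ to $w_{\omega_j}$, or in the opposite direction. By the algebraic count, the first case occurs at least once. Move that lift of $Q$ onto $\wt Q$ by a covering transformation, and let $o_j$ be the image of $o$.

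The orbit $o_j$ converges to the two fixed points of a conjugate $T_j$ of $T$. The classes of $T_1,\dots,T_n$ are independent in $H_1(\Sigma_0,\Z)$: completing the cocores of the bands by arcs in $R$ gives dual classes. So no two of the $T_j$ have a common non trivial power. In a cocompact Fuchsian group, this implies that they have no common fixed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Between two consecutive walls, $\partial\wt Q$ runs along a boundary line of $\wt M$. Every $H_a$ is unbounded, so these lines are distinct. Consequently, the $H_a$ accumulate on $\S$ inside disjoint closed arcs $J_a$, which have the cyclic order of $A$. So the limits of the $o_j$ form a splitting $\LL'$ of $\LL$. By Lemma \ref{l:classes} and Proposition \ref{p:periodic}, it contains no Handel cycle.

Consider a chain as in (2). We claim that its central points lie in the interior of $\wt Q$. Since its consecutive links cross in $\LL$, the corresponding open arcs of $\LL$ cover $\S$. So, for every $a\in A$, the chain has a link $j$ with no end at $a$ and with $J_a\subset I_j$. By Lemma \ref{l:wall}, $o_j$ misses $H_a$ and $\nu_j$ is constant on $\fix(\wt g)\cap H_a$. This set contains a half line of $\partial\wt M$ that converges to a point of $J_a$. By Lemma \ref{l:winding}, the constant is the value of $\nu_j$ on $I_j$. This value is $0$ if $j$ is positive and $1$ if $j$ is negative. So $H_a$ contains no central point.

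Every boundary line of $\wt M$ meets some $H_a$. The closed half plane behind such a line is invariant, simply connected and disjoint from the $o_j$. By Lemma \ref{l:winding}, every $\nu_j$ is constant on its fixed points, so none of them is central. This proves the claim.

In particular, the central points project injectively. By Proposition \ref{p:periodic}, their projection is a union of contractible classes of total index $1-k$. It lies in the interior of $Q$, so it meets neither $R$ nor a handle. By Lemma \ref{l:classes}, it is a block of $f$ of index $1-k$. Lemma \ref{l:block} provides the loop.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:classification}}\label{s:proof}

We first remove the connectedness assumption. Suppose that $f$ realizes $\LL$, and fix a piece of orbit for each link. By the theorem of Brown and Kister, each piece lies in a single component of $\D\setminus\fix(f)$.

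\begin{lemma}\label{l:component}
The pieces of two crossing links lie in the same component of $\D\setminus\fix(f)$.
\end{lemma}

\begin{proof}
Suppose that the pieces $O_1$ and $O_2$ lie in different components $W_1$ and $W_2$. For $j=1,2$, join the first point of $O_j$ to its last point by a path $\sigma_j\subset W_j$. Extend $\sigma_j$ to a proper path $\ell_j$ by the half lines $\lambda_j^-\subset G_{\alpha_j}$ and $\lambda_j^+\subset G_{\omega_j}$ that make these two points deep. As the links cross, $\ell_1\wedge\ell_2=\pm1$.

The map $F=f_{W_1}$ fixes $\sigma_2$ pointwise. So $\ell_2$ and $F(\ell_2)$ differ only inside $G_{\alpha_2}\cup G_{\omega_2}$. For $z\in O_1$, take a proper path that comes from infinity inside $G_{\alpha_1}$ and ends at $z$. Its intersection numbers with $\ell_2$ and with $F(\ell_2)$ do not depend on the path. They have the same value $\theta(z)$, because the path can be chosen to avoid $G_{\alpha_2}\cup G_{\omega_2}$.

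If such a path begins along $\lambda_1^-$, its image by $F$ also comes from infinity inside $G_{\alpha_1}$. So $\theta(F(z))=\theta(z)$ whenever $z$ and $F(z)$ belong to $O_1$. It follows that $\sigma_1\wedge\ell_2=0$. By symmetry, $\ell_1\wedge\sigma_2=0$. But $\sigma_1$ misses $\sigma_2$, and the $\lambda_1^\pm$ miss the $\lambda_2^\pm$. Hence
$$\ell_1\wedge\ell_2=\sigma_1\wedge\ell_2+\ell_1\wedge\sigma_2=0,$$
which is a contradiction.
\end{proof}

\begin{proposition}\label{p:general}
Suppose that $f$ realizes $\LL$ and has no loop of index $1$. Then there are resolutions $\LL''$, arbitrarily close to $\LL$, such that $f$ has a loop of index $i(P)$ for every polygon $P$ of $\LL''$. In particular, $\LL''$ has no polygon of index $1$.
\end{proposition}

\begin{proof}
Split $\LL$ into the connected components $\LL_m$ of the crossing relation. If $\LL_m$ has at least two links, its pieces lie in one component $W$ of $\D\setminus\fix(f)$, by Lemma \ref{l:component}. Since $f_W(\lambda)\subset\lambda\cup f(\lambda)$ for every half line $\lambda$, the map $f_W$ realizes $\LL_m$. Proposition \ref{p:key} applies to $f_W$ and gives a splitting $\LL'_m$. Lemma \ref{l:uncross} turns it into a resolution $\LL''_m$.

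By Section \ref{ss:resolutions}, some resolution $\LL''$ of $\LL$ induces the cyclic order of $\LL''_m$ on every such $\LL_m$. Only the cyclic order is prescribed, so $\LL''$ can be taken arbitrarily close to $\LL$.

Let $P$ be a polygon of $\LL''$. Its consecutive links cross in $\LL''$, hence in $\LL$. So they all belong to one $\LL_m$, and they form a chain of $\LL'_m$ with the same signs. This chain is fine. Indeed, if two of its arcs covered $\S$, their links would not cross in $\LL'_m$, and by Lemma \ref{l:uncross} the same arcs would cover $\S$ in $\LL''$. By Proposition \ref{p:key}, $f_W$ has a loop of index $i(P)$, and so does $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $f$ has no loop of index $1$. In a resolution close enough to $\LL$, the links that carry the sides of $P$ still bound a polygon with the same signs. Apply Proposition \ref{p:general}.
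\end{proof}

Proposition \ref{p:general} also shows that the conditions of Theorem \ref{th:classification} are sufficient. To see that they are necessary, we perturb a flow inside disks disjoint from their images, as in the examples of \cite{X1}.

\begin{lemma}\label{l:example}
Let $\LL$ be a simple diagram with no three concurrent chords and no polygon of index $1$. There is a homeomorphism $F$ of $\overline\D$, equal to the identity on $\S$, that satisfies the classical hypothesis for $\LL$ and has no loop of index $1$. If every polygon of $\LL$ has index $0$, then $F$ has no fixed point in $\D$.
\end{lemma}

\begin{proof}
Near each double point, replace the two chords by two disjoint arcs that respect the orientations, and join these arcs by a short transverse segment. By Lemma \ref{l:handel}, this creates no closed curve. So we get disjoint smooth oriented curves that join points of $\S$. Near the union of the curves and segments, choose a non vanishing smooth vector field, positively tangent to the curves and transverse to the segments.

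The complementary regions correspond to those of the chords. Along the boundary of a region that comes from a polygon $P$, the field has degree $i(P)\leq0$. We extend it there with a single zero if $i(P)<0$, and with no zero if $i(P)=0$. The other regions reach $\S$, and we extend the field to them with no zero. All the zeros have negative index. So there is no closed orbit, and no orbit meets one of our segments twice.

Multiply the field by a positive function that decays fast enough at $\S$. Its time one map $F_1$ is then well defined and extends by the identity on $\S$. We can also arrange that, along each curve, the travel time between consecutive segments is an integer. Then each curve carries an orbit of $F_1$ that contains all the ends of segments lying on it. The fixed points of $F_1$ in $\D$ are the zeros of the field, with the same indices.

Thicken the segments into disjoint disks, each disjoint from its image and containing no other point of the chosen orbits. Let $h$ be a homeomorphism supported in these disks that exchanges the two ends of each segment. The map $F=h\circ F_1$ has the same fixed points as $F_1$, with the same indices. It has an orbit that follows each chord of $\LL$.
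\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:classification}]
Suppose that a resolution violates the condition in (1) or in (2), and apply Lemma \ref{l:example} to it. Collapse each arc $J_a$ to a point. The quotient of $\overline\D$ is again a closed disk, and we identify it with $\overline\D$ so that $J_a$ goes to $a$. The induced homeomorphism satisfies the classical hypothesis for $\LL$, so it realizes $\LL$. It is the required counterexample.
\end{proof}

\section{Proof of Theorem \ref{th:continuity}}\label{s:continuity}

\subsection{The conditions are sufficient}
Call \emph{cluster} either a point of $E$, or a maximal set of consecutive ends outside $E$. Since $E$ meets every pair $\{\alpha_{i+1},\omega_i\}$, a cluster is a single point or a pair $\{\omega_{i-1},\alpha_{i+1}\}$. Let $\LL$ be the diagram obtained by collapsing each cluster to a point.

In any resolution of $\LL$, the arcs of the minimal cover given by \eqref{eq:order} still cover $\S$. The end $\omega_i$ can lie only in the arc number $i+1$, or in the arc number $i+2$ when $\{\omega_i,\alpha_{i+2}\}$ is a cluster. Two arcs that cover $\S$ contain each other's ends. This can happen only if $p=3$ and some cluster is a pair, or if $p=4$ and both $\{\omega_i,\alpha_{i+2}\}$ and $\{\omega_{i+2},\alpha_i\}$ are clusters. Our conditions exclude these cases. By Lemma \ref{l:handel}, every resolution has a polygon of index $1$. By Theorem \ref{th:classification}, it remains to prove the following.

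\begin{lemma}
Every homeomorphism $f$ considered in Theorem \ref{th:continuity} realizes $\LL$.
\end{lemma}

\begin{proof}
Choose caps $N_c$ around the clusters $c$, with disjoint closures. In $N_c$, choose a properly embedded half line $\Lambda_c$ that contains all but finitely many points of the half orbits converging to points of $c$. For $e\in E$, we first choose such a half line converging to $e$, and then take for $\Lambda_e$ its image by $f$. This image also converges to $e$, because the extension of $f$ fixes $e$.

The sets $Y_c=\Lambda_c\cup f(\Lambda_c)$ are closed and connected, and they remain so when an initial part of $\Lambda_c$ is removed. After such removals, continuity at $e\in E$ gives $Y_e\subset N_e\cap f(N_e)$. As $Y_c\subset N_c\cup f(N_c)$, the set $Y_e$ is disjoint from every other $Y_c$. Now let $c$ and $c'$ be two clusters outside $E$. They are separated on $\S$ by two points $e,e'\in E$. Outside a large compact disk, $\Lambda_e\cup\Lambda_{e'}$ separates $N_c$ from $N_{c'}$. So, after further removals, all the $Y_c$ are pairwise disjoint.

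Let $\Delta\subset\D$ be a compact disk that meets every $\Lambda_c$ and contains the finitely many points of our orbits that lie on no $\Lambda_c$. Choose terminal half lines $\Lambda'_c\subset\Lambda_c$ such that $Y'_c=\Lambda'_c\cup f(\Lambda'_c)$ misses $\Delta$. The set
$$Z_c=\Delta\cup\bigcup_{c'\neq c}Y_{c'}$$
is closed, connected and disjoint from $Y'_c$. It contains each of our orbits that has no limit in $c$.

Thicken the $Y'_c$ into pairwise disjoint, connected, properly embedded surfaces $M_c$, with $M_c\cap Z_c=\emptyset$. One component of $\D\setminus M_c$ contains $Z_c$ and all the other $M_{c'}$. Its frontier is a single boundary component of $M_c$. This frontier is a line, because neither of its sides is relatively compact. Let $G_c$ be the complement of that component.

The $G_c$ are disjoint closed half planes, in the cyclic order of the clusters. The points of $\Lambda'_c$ are deep in $G_c$, and $G_c\cap Z_c=\emptyset$. So long enough pieces of our orbits realize $\LL$.
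\end{proof}

\subsection{The conditions are necessary}
Suppose that the first or the second condition fails. Then $E$ misses two consecutive ends that belong to crossing links. Exchange these two ends. The crossing graph of the new diagram is a path, so this diagram contains no Handel cycle.

Suppose that the third condition fails, say $p=4$ and $E$ misses $\{\alpha_0,\omega_0,\alpha_2,\omega_2\}$. Exchange $\omega_0$ with $\alpha_2$, and $\omega_2$ with $\alpha_0$. The crossing graph is still a cycle of length four, but initial and final ends no longer alternate on $\S$. Again there is no Handel cycle.

In all cases, no three chords cross pairwise. By Lemmas \ref{l:handel} and \ref{l:example}, some homeomorphism $F$, equal to the identity on $\S$ and without a loop of index $1$, satisfies the classical hypothesis for the new diagram. Around each exchanged pair, choose a cap whose closure contains no other end. In this cap, join the far points of the two half orbits, two by two, by a locally finite family of disjoint arcs that avoid the other points of our orbits. Let $\varphi$ be a homeomorphism of $\D$, supported near these arcs, that exchanges the ends of each of them.

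The map $\varphi\circ F\circ\varphi^{-1}$ has orbits with the limits prescribed by the original Handel cycle. It extends continuously to every point of $\S$ outside the closures of the caps, and so to $E$. It has no loop of index $1$. \qed

\section{Further comments}\label{s:comments}

\subsection{The hypothesis}
The condition that each piece avoids the other gates cannot be removed. Let $\LL$ be a simple diagram. Choose distinct points $x_j$ and $y_j=x_j+1$ in $\C$. Join them to infinity by disjoint smooth half lines, radial near infinity, in the cyclic order of the ends of $\LL$. Dilate the picture by a large integer, and take as gates the closed $2$-neighborhoods of the half lines. The translation $z\mapsto z+1$ satisfies all the other requirements and has no fixed point.

Unlike the classical hypothesis, ours is robust. If a homeomorphism of $\overline\D$ satisfies the assumptions of Corollary \ref{cor:accumulation}, then every uniformly close homeomorphism realizes $\LL$, with the same caps.

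\subsection{The conclusion}
Both terms of the alternative in Theorem \ref{th:main} are needed. For a quadrilateral of index $-1$, Lemma \ref{l:example} gives a map with no loop of index $1$. On the other hand, the introduction of \cite{X1} gives a map whose only fixed point does not have negative index.

The proofs of \cite{LeC2}, \cite{LeC4} and \cite{X2} are more elementary than the one given here. For a Handel cycle under the classical hypothesis, they also produce a closed chain of free disks in the sense of \cite{Fr1}. Our argument works with indices only, and we do not know whether every homeomorphism that realizes a Handel cycle in our sense has such a chain.

\end{document}
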